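\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\e}{\mathbf e}
\newcommand{\hp}{\hat{\mathbf p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\adj}{adj}

\title{Dimensional Rigidity and Persistent Conics at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a dimensionally rigid framework in dimension $d\le 4$ has an affine flex in every projective image if and only if it is ruled on a quadric. In higher dimensions the same holds once $d-4$ affinely independent vertices have neighborhoods of full span, and for every $d\ge5$ this number is best possible. With $d$ such vertices, no rigidity hypothesis is needed. The exceptional hyperplanes at infinity lie on a hypersurface whose degree measures the failure of neighborhood affine rigidity; the case of degree zero is the theorem of Connelly, Gortler and Theran. In three dimensions we also list all frameworks that have an affine flex in every projective image.
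\end{abstract}

\section{Introduction}

Fix a connected graph $G$ with $n$ vertices and edge set $E$, and a configuration $\p$ of its vertices that affinely spans $\EE^d$. Frameworks of $G$ are \emph{equivalent} when corresponding edges have equal lengths. The framework $(G,\p)$ is \emph{universally rigid} if all equivalent frameworks, in all dimensions, are congruent to it. It is \emph{dimensionally rigid} if none of them has an affine span of dimension greater than $d$.

By an \emph{affine flex} we mean a non-Euclidean affine map that keeps the edge lengths. One exists exactly when the edge directions lie on a \emph{conic at infinity}, that is, when a non-zero quadratic form vanishes on all the edge vectors \cite{Con}. This is all that separates the two kinds of rigidity.

\begin{theorem}[Alfakih \cite{Alf07,Alf14}]\label{thm:alf}
A framework is universally rigid if and only if it is dimensionally rigid and its edge directions do not lie on a conic at infinity.
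\end{theorem}

It is therefore useful to know where conics at infinity come from. We work in homogeneous coordinates. Put $\hp_i=(\p_i,1)\in U=\RR^{d+1}$. We identify a linear form $v\in V=U^*$ with its vector of values $v_i=v(\hp_i)$, so that $V\subseteq\RR^n$. Quadratic forms are identified with symmetric bilinear forms.

\begin{definition}
Let $R$ be the space of quadratic forms $Q$ on $U$ such that $Q(\hp_i,\hp_j)=0$ whenever $i=j$ or $ij\in E$. The framework is \emph{ruled} if $R\ne0$, that is, if one quadric contains all of its vertices and edges.

Let $N\subseteq\RR^n$ be the space of functions that agree with some linear form on each inclusive vertex neighborhood. We call $\delta=\dim N/V$ the \emph{deficiency}. The framework is \emph{neighborhood affine rigid} \cite{GGLT} if $\delta=0$.

A vertex is \emph{spanning} if its inclusive neighborhood has full span. We write $\sigma$ for the largest number of affinely independent spanning vertices.
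\end{definition}

An equilibrium stress matrix $\Omega$ annihilates $N$, so $\delta\le n-d-1-\operatorname{rank}\Omega$.

Connelly \cite{Con} showed that a generic framework of minimum degree at least $d$ has no conic at infinity. Alfakih and Nguyen \cite{AN} reached the same conclusion when all vertices are spanning and there is a positive semidefinite (PSD) stress matrix of rank $n-d-1$. Their result was strengthened as follows.

\begin{theorem}[Connelly, Gortler and Theran \cite{CGT}]\label{thm:cgt}
If $\delta=0$, then the edge directions of $(G,\p)$ lie on a conic at infinity if and only if $(G,\p)$ is ruled.
\end{theorem}

Dimensional rigidity need not be certified by a single stress of maximal rank. In general it takes an iterated sequence of stresses \cite{CG}, and then $\delta$ may be positive. The conclusion of Theorem~\ref{thm:cgt} can then fail: the planar ladder of \cite{CG} with parallel rungs and parallel poles is dimensionally rigid, is not ruled, and has an affine flex. That flex, however, is destroyed by a projective transformation, whereas being ruled is a projective property. So the question to ask is whether a conic that persists in \emph{all} projective images must come from a ruling quadric.

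\begin{definition}
A form $h\in V$ is \emph{admissible} if all $h_i\neq 0$. In that case $\p^h_i=\hp_i/h_i$ is a configuration in the affine space $\{h=1\}$. Every projective image of $\p$ (under an invertible map keeping the vertices finite) is an affine copy of some $\p^h$. Let $C(h)$ be the space of quadratic forms on $\ker h$ that vanish on the edge vectors of $(G,\p^h)$.
\end{definition}

Restriction to $\ker h$ maps $R$ into $C(h)$. Our main result says when this map is an isomorphism.

\begin{theorem}\label{thm:main}
Suppose that a framework $(G,\p)$ in $\EE^d$ satisfies one of the following:
\begin{enumerate}[(a)]
\item $\delta=0$;
\item it is dimensionally rigid and $\sigma\ge d-4$;
\item $\sigma\ge d$.
\end{enumerate}
Then there is a non-zero homogeneous polynomial $P$ of degree $\delta$ on $V$ such that $R\to C(h)$ is an isomorphism for every admissible $h$ with $P(h)\ne0$. For these $h$, the framework $(G,\p^h)$ has an affine flex if and only if $(G,\p)$ is ruled. In case (c) it is not ruled.
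\end{theorem}

In case (a), $P$ is a non-zero constant, and we recover Theorem~\ref{thm:cgt}. The new cases are (b) and (c). When $d\le4$, case (b) asks for nothing but dimensional rigidity. One would like this to suffice in every dimension. It does not, and both thresholds are exact.

\begin{theorem}\label{thm:sharp}
For each $d\ge5$ there is a framework in $\EE^d$ with $\sigma=d-5$ that is not ruled, although all of its projective images are dimensionally rigid and have an affine flex. For each $d\ge3$ there is a framework with $\sigma=d-1$ that is not ruled, although all of its projective images have an affine flex.
\end{theorem}

In algebraic geometry, our question is an instance of the lifting problem: if the general hyperplane section of a curve lies on a quadric, does the curve? From the work of Laudal, Strano, and Huneke and Ulrich \cite{Lau,Str,HU} we take the idea of differentiating with respect to the hyperplane. For reducible curves in $\PP^3$ see \cite{DiN,MNPT}, and for related questions in $\PP^4$ see \cite{CFF}. Theorems of Laudal's type assume that the degree is large and that the curve is irreducible or its section suitably uniform. Here the curve is an arbitrary union of lines, and positivity takes the place of those assumptions.

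Sections~\ref{sec:conics} and~\ref{sec:dim} reduce Theorem~\ref{thm:main} to dimension at most four, and Section~\ref{sec:four} treats that case. We then remove all hypotheses in $\EE^3$, draw a consequence for universal rigidity, and prove Theorem~\ref{thm:sharp}.

\section{Conics and Ruling Quadrics}\label{sec:conics}

It is convenient to allow more general objects. A \emph{vector framework} is a graph, not necessarily connected, with non-zero vectors $\hp_i$ that span a real vector space $U$. The definitions above apply unchanged, with linear independence in place of affine independence.

Let $\MM$ be the space of symmetric arrays $M_{ij}$ indexed by the pairs with $i=j$ or $ij\in E$. For $u,w\in\RR^n$ define $uw\in\MM$ by
\[
(uw)_{ij}=\tfrac12(u_iw_j+u_jw_i).
\]
If on an edge $ij$ we read $u$ as the binary linear form $su_i+tu_j$, this is the usual product of forms. For subspaces $A,B$, we write $AB$ for the span of the products, and $A^2=AA$. A quadratic form $Q$ on $U$ gives the array $[Q]_{ij}=Q(\hp_i,\hp_j)$. The map $Q\mapsto[Q]$ has image $V^2$ and kernel $R$.

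Orient the edges. For an admissible $h$, evaluation at infinity takes $u\in\RR^n$ and $M\in\MM$ to the following elements of $\RR^E$:
\[
\bar u_{ij}=\frac{u_j}{h_j}-\frac{u_i}{h_i},\qquad
\bar M_{ij}=\frac{M_{ii}}{h_i^2}-\frac{2M_{ij}}{h_ih_j}+\frac{M_{jj}}{h_j^2}.
\]
Then $\overline{uw}=\bar u\bar w$, where products in $\RR^E$ are taken entry by entry. Setting $a_i=M_{ii}/h_i$ shows that
\begin{equation}\label{eq:ker}
\bar M=0\quad\Longleftrightarrow\quad M=ha\ \text{ for a (unique) } a\in\RR^n .
\end{equation}
The space that controls our problem is
\[
K_h=\{f\in\RR^n: hf\in V^2\}\supseteq V.
\]

\begin{lemma}\label{lem:count}
Let $h$ be admissible. The map $R\to C(h)$ is injective, $K_h\subseteq N$, and
\[
\dim C(h)-\dim R=\dim K_h/V\le\delta .
\]
If $f\in K_h$ and $\hp_j=c\,\hp_i$, then $f_j=cf_i$.
\end{lemma}
\begin{proof}
A form that vanishes on $\ker h$ is $h\ell$ with $\ell\in V$. If it lies in $R$, then all $\ell_i=0$, so it is zero.

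By \eqref{eq:ker}, a form $Q$ restricts to an element of $C(h)$ exactly when $[Q]=hf$ for some $f$. The space of such $Q$ has dimension $\dim C(h)+\dim V$. It maps onto $K_h$ with kernel $R$, which gives the equality.

Finally, $[Q]=hf$ gives $f_i=Q(\hp_i)/h_i$, and $f_j=(2Q(\hp_i,\hp_j)-f_ih_j)/h_i$ for $j$ in the inclusive neighborhood of $i$. These formulas give the last assertion and the inclusion $K_h\subseteq N$.
\end{proof}

The inclusion $K_h\subseteq N$ is the perturbation map of \cite{CGT} in homogeneous form.

We now let $h$ vary. A set $Z\subseteq E$ is itself a vector framework, on its endpoints and in their span. We denote its spaces by $K_h(Z)$, $R(Z)$ and $C_Z(h)$, and restriction to it by $|_Z$. The spaces
\[
K_h,\qquad K_h(Z),\qquad \{f\in K_h(Z):\bar f=0\},\qquad \bar V^2|_Z
\]
are kernels or images of matrices that are rational in $h$. Fix a non-empty Zariski open set $\OO$ of admissible forms on which all of them have constant dimension. By constancy of rank, an element of one of these kernels at $h\in\OO$ extends analytically to all nearby $h'$. Let
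\[
K=\sum_{h\in\OO}K_h .
\]

Given $h\in\OO$ and $f\in K_h$, choose such an extension $f(h')\in K_{h'}$. Let $g_\ell\in K$ be its derivative at $h$ in the direction $\ell\in V$; it is linear in $\ell$. The coefficients of $t$ and $t^2$ in $(h+t\ell)f(h+t\ell)\in V^2$ give
\begin{equation}\label{eq:diff}
\ell f+hg_\ell\in V^2,\qquad \bar\ell\,\bar f\in\bar V^2,\qquad \bar\ell\,\bar g_\ell\in\bar V^2 .
\end{equation}
The same relations hold on each $Z$ for $f\in K_h(Z)$.

\section{Dimensional Rigidity}\label{sec:dim}

We use dimensional rigidity only through the following consequence.

\begin{definition}
A subspace $W\supsetneq V$ of $\RR^n$ is \emph{loose} if it has a basis $f_1,\dots,f_k$ modulo $V$ with $f_1^2+\dots+f_k^2\in VW$. A vector framework is \emph{taut} if it has no loose subspace.
\end{definition}

In particular, $W\supsetneq V$ is loose if it is spanned by elements $f$ with $f^2\in VW$. Tautness is unaffected by rescaling the $\hp_i$, so it is a projective property. Part (ii) below is a step of facial reduction \cite{BW,CG}.

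\begin{lemma}\label{lem:taut}
\begin{enumerate}[(i)]
\item A dimensionally rigid framework is taut.
\item For each $W\supsetneq V$ in a taut vector framework, there is a linear functional $\phi$ on $W^2$ that vanishes on $VW$, and for which $u\mapsto\phi(u^2)$ is PSD and non-zero on $W$.
\item In a taut vector framework, $\bar u=0$ implies $u\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $W$ be loose, and let $x_0,\dots,x_d\in V$ be the coordinates of $\hp_i=(\p_i,1)$. The defining relation is a tensor $F\in\Sym^2W$ whose image in $\MM$ is zero. In the basis $(x,f)$, its $f$-block is the identity. By taking a Schur complement, $\sum x_b\otimes x_b+\varepsilon F$ is positive definite for small $\varepsilon>0$. It therefore equals $\sum y_c\otimes y_c$ for a basis $(y_c)$ of $W$.

The points $\q_i=(y_c(i))_c$ satisfy $\q_i\cdot\q_j=\hp_i\cdot\hp_j$ for $i=j$ and for $ij\in E$. Thus $(G,\q)$ is equivalent to $(G,\p)$. Since $W$ contains the all-ones vector, $\q$ has affine span of dimension $\dim W-1>d$.

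(ii) The kernel of the surjection $\Sym^2(W/V)\to W^2/VW$ misses the open cone of positive definite tensors. Separate the two by a hyperplane.

(iii) Let $v'$ agree with $v\in V$ on one connected component and vanish elsewhere. Then $(v')^2=vv'$, so tautness forces $v'\in V$. If $\bar u=0$, then $u$ is a multiple of $h$ on each component, and so $u\in V$.
\end{proof}

Each spanning vertex lets us lower the dimension by one.

\begin{lemma}\label{lem:proj}
Let vertex $1$ be spanning, and let $\dim U\geq2$. Delete all vertices whose vectors are proportional to $\hp_1$, and project the others to $U'=U/\RR\hp_1$. Mark the spaces of the resulting vector framework with primes.
\begin{enumerate}[(i)]
\item If $K'=V'$, then $K=V$.
\item If the original framework is taut, so is the projection.
\item Spanning vertices that are not deleted remain spanning.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend functions by zero on the deleted vertices. This identifies $V'$ with $\{v\in V:v_1=0\}$.

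(i) Suppose $K\ne V$. The map $K/V\to\MM/V^2$, $f\mapsto hf$, depends linearly on $h$. It has a kernel for all $h\in\OO$, and hence for all $h\in V$. Take $h\in\OO'\subseteq V'$, and choose $f\in K\setminus V$ with $hf=[Q]$. After subtracting a linear form we have $f_1=0$. By the last part of Lemma~\ref{lem:count}, $f$ then vanishes on all deleted vertices.

For $j$ in the inclusive neighborhood of $1$ we get $Q(\hp_1,\hp_j)=(h_1f_j+h_jf_1)/2=0$. As these $\hp_j$ span $U$, the form $Q$ descends to $U'$. Hence $f\in K'_h\setminus V'$.

(ii) Suppose that $W'$ is loose in the projection. Then $W'\cap V=V'$. Products of elements of $W'$ vanish in every entry that involves a deleted vertex, so the same relation shows that $V+W'$ is loose.

(iii) The image of a spanning set spans $U'$.
\end{proof}

The remaining ingredient is proved in the next section.

\begin{proposition}\label{prop:four}
A taut vector framework with $\dim U\le5$ has $K=V$.
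\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $K=V$. In case (a) this follows from $K\subseteq N$. In case (b) the framework is taut. If $d>4$, apply Lemma~\ref{lem:proj} successively at $d-4$ independent spanning vertices; each projection leaves the remaining ones independent. Then use Proposition~\ref{prop:four}. In case (c), project $d$ times to reach $\dim U=1$. There $K=V$ by the last part of Lemma~\ref{lem:count}.

For admissible $h$, the space $K_h/V$ is the kernel of $N/V\to\MM/V^2$, $f\mapsto hf$. The matrix of this map is linear in $h$ and has rank $\delta$ on $\OO$. Take for $P$ a $\delta\times\delta$ minor that is not identically zero, and apply Lemma~\ref{lem:count}.

Finally, as observed in \cite{CGT}, every spanning vertex lies in the kernel of every $Q\in R$. In case (c) this makes $Q=\pm\ell^2$. Then $\ell$ vanishes at all vertices, so $Q=0$.
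\end{proof}

\section{Four Dimensions}\label{sec:four}

Throughout this section $\dim U\le5$ and $h\in\OO$.

\subsection{Circuits}

An edge $e=ij$ has the edge vector $\e=\p_j^h-\p_i^h$. The tensors $\e\otimes\e$ define a matroid on $E$. The rank of $Z\subseteq E$ is $\dim\bar V^2|_Z$, so the matroid does not depend on $h\in\OO$.

A circuit $Z$ carries a relation $\sum_{e\in Z}\eta_e\,\e\otimes\e=0$. It is unique up to scale and has no zero coefficient. The form $\sum\eta_ey_ez_e$ on $\RR^Z$ is thus non-degenerate, and $\bar V|_Z$ is totally isotropic for it.

\begin{lemma}\label{lem:const}
Let $Z$ be a circuit. If $f\in K_h(Z)$ and $\bar f=0$, then $f$ is a multiple of $h|_Z$. In particular, $\dim V|_Z=\dim\bar V|_Z+1$.
\end{lemma}
\begin{proof}
We have $f_i=c_ih_i$, where $c$ takes a common value $c_e$ at the two ends of each $e\in Z$. Given $\ell\in V$, extend $f$ to a family $f(t)\in K_{h+t\ell}(Z)$ of the same kind, $f_i(t)=c_i(t)(h_i+t\ell_i)$. Apply the bar of the fixed form $h$ to $(h+t\ell)f(t)\in V^2|_Z$. This gives $(t^2c_e(t)\bar\ell_e^{\,2})_e\in\bar V^2|_Z$. Dividing by $t^2$ and letting $t\to0$, we find $\sum\eta_ec_e\bar\ell_e^{\,2}=0$ for all $\ell$. So $(\eta_ec_e)$ is again a relation, and $c$ is constant.
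\end{proof}

Call a circuit \emph{tame} if $K_h(Z)=V|_Z$. This too is independent of $h\in\OO$.

\begin{lemma}\label{lem:tame}
Every circuit with at most eight edges is tame.
\end{lemma}
\begin{proof}
Let $k=|Z|$ and $s=\dim\bar V|_Z\le4$. Suppose first that $k\le2s$. Then $\bar V|_Z$ is its own orthogonal complement. By \eqref{eq:diff}, this complement contains $\bar f$ for each $f\in K_h(Z)$. Lemma~\ref{lem:const} then gives $f\in V|_Z$.

Otherwise $2s<k\le\min\{8,\binom{s+1}2+1\}$, so $(s,k)$ is $(0,1)$ or $(3,7)$. By Lemma~\ref{lem:const}, $Z$ spans a space of dimension $s+1$. Hence $\dim C_Z(h)=\binom{s+1}2-(k-1)=0$, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A dichotomy}

The next lemma depends on the dimension being four. Its proof is a B\'ezoutian computation of the classical Cayley--Bacharach kind.

\begin{lemma}\label{lem:bez}
Let $Q$ be a quadratic form on $\RR^4$, and let $B:\RR^4\to\RR^4$ be a homogeneous quadratic map. Suppose that non-zero vectors $\e_1,\dots,\e_k$ and scalars $\lambda_j,\omega_j$ satisfy
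\[
Q(\e_j)=0,\qquad B(\e_j)=\lambda_j\e_j,\qquad \sum\omega_j\e_j\e_j^t=0,\qquad \sum\omega_j\lambda_j^2\ne0 .
\]
Then there are a matrix $A$ and a linear form $\ell$ such that, identically in $x$,
\[
x^tAx=Q(x),\qquad x^tAB(x)=\ell(x)Q(x).
\]
\end{lemma}
\begin{proof}
Note that $\sum\omega_j\lambda_j\e_j=\sum\omega_jB(\e_j)=0$. So replacing $B(x)$ by $B(x)+\mu(x)x$, for a linear form $\mu$, changes neither the hypotheses nor the conclusion. We may therefore assume that all $\lambda_j\ne0$. Replacing $\e_j$ by $\e_j/\lambda_j$ and $\omega_j$ by $\omega_j\lambda_j^2$ makes all $\lambda_j=1$. Put $\e_0=0$ and $\omega_0=-\sum_{j\ge1}\omega_j\ne0$. Then
\begin{equation}\label{eq:kill}
\sum_{j\ge0}\omega_j\psi(\e_j)=0\quad\text{for every polynomial $\psi$ of degree at most 2.}
\end{equation}

Polarize $B$, and define the matrix $L_z$ by $L_zy=B(z,y)$. For every $j\ge0$ and every $y$,
\[
(L_{\e_j+y}-I)(y-\e_j)=B(y)-y,\qquad Q(\e_j+y,\,y-\e_j)=Q(y).
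\]
Let $D(z)=\det(L_z-I)$ and $r(z)=z^tQ\adj(L_z-I)$, where $Q$ also denotes the symmetric matrix of the form. Both have degree at most $4$ in $z$, and the last display gives
\[
r(\e_j+y)\,(B(y)-y)=D(\e_j+y)\,Q(y).
\]
Multiply by $\omega_j$ and sum over $j\geq0$. In $r(\e_j+y)$ and $D(\e_j+y)$, the terms of degree at least $2$ in $y$ have degree at most $2$ in $\e_j$, so they cancel by \eqref{eq:kill}. What remains is
\[
(r_0+y^tA')\,(B(y)-y)=(D_0+D_1(y))\,Q(y),
\]
with $r_0,A',D_0$ constant and $D_1$ linear.

For $j\ge1$ we have $(L_{\e_j}-I)\e_j=0$, so $D(\e_j)=0$. Hence $D_0=\omega_0D(0)=\omega_0$. Comparing terms of degree $1$, $2$ and $3$ yields $r_0=0$, $-y^tA'y=\omega_0Q(y)$ and $y^tA'B(y)=D_1(y)Q(y)$. Take $A=-A'/\omega_0$ and $\ell=-D_1/\omega_0$.
\end{proof}

\begin{lemma}\label{lem:dich}
Let $\dim U=5$ and $f\in K_h$. Then $\bar f^2\in\bar V^2$ or $f^2\in VK$.
\end{lemma}
\begin{proof}
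Choose a basis $h,x_1,\dots,x_4$ of $V$. By \eqref{eq:diff}, neither alternative changes when a linear form is added to $f$. We may thus arrange, again using \eqref{eq:diff}, that
\[
hf=Q(x),\qquad x_\alpha f+hg_\alpha=B_\alpha(x)\quad(\alpha=1,\dots,4),
\]
where $g_\alpha\in K$, and $Q$ and the $B_\alpha$ are quadratic forms in $x_1,\dots,x_4$ alone. Taking bars gives $Q(\e)=0$ and $B(\e)=\bar f_e\,\e$ on every edge. If $\e=0$, then $\bar f_e=0$ by Lemma~\ref{lem:count}.

Suppose $\bar f^2\notin\bar V^2$. Then some $\omega\in\RR^E$ annihilates $\bar V^2$ but not $\bar f^2$, and Lemma~\ref{lem:bez} applies to the non-zero edge vectors. At each vertex, and as an identity of binary cubic forms on each edge, we obtain
\[
h\,(f^2-\ell f+x^tAg)=Qf-\ell Q+x^tA(B-fx)=0 .
\]
Cancelling $h$ gives $f^2=\ell f-x^tAg\in VK$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:four}}

We use Castelnuovo's lemma \cite[Chapter 4, \S3]{GH}: if $k\ge2m+3$ points in linearly general position in $\PP^m_\CC$ impose only $2m+1$ conditions on quadrics, then they lie on a rational normal curve.

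Suppose that the framework is taut and that $K\ne V$. Then $K_h\ne V$ and $C(h)\ne0$ for every $h\in\OO$. We will produce a loose subspace.

\paragraph{Step 1: a stress.}
Let $W$ be the space of functions that agree with some linear form on each tame circuit. It contains $K$. Restricting to one tame circuit at a time shows that
\begin{equation}\label{eq:closed}
h\in\OO,\quad ha\in W^2\quad\Longrightarrow\quad a\in W .
\end{equation}
Take $\phi$ for this $W$ as in Lemma~\ref{lem:taut}(ii). By \eqref{eq:ker} and \eqref{eq:closed}, $\phi(M)$ depends only on $\bar M$. So for each $h\in\OO$ there is an $\omega\in\RR^E$ with
\[
\phi(uw)=\sum_e\omega_e\bar u_e\bar w_e\qquad(u,w\in W).
\]
Choose $\omega$ with minimal support $S$. The relation of a tame circuit annihilates $\bar W^2$, so by minimality $S$ contains no tame circuit. On the other hand, $\omega$ is non-zero and annihilates $\bar V^2$, so $S$ contains a circuit. By Lemma~\ref{lem:tame} that circuit has rank at least $8$. This forces $\dim U=5$.

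In either alternative of Lemma~\ref{lem:dich} we have $\phi(f^2)=0$. This holds for all $h\in\OO$ and $f\in K_h$. Since $\phi$ is PSD, it follows that
\begin{equation}\label{eq:KW}
\phi(KW)=0 .
\end{equation}

\paragraph{Step 2: choosing $h$.}
As $K$ is not loose, the $f\in K$ with $f^2\in VK$ span a proper subspace $K^\circ$ of $K$. The set $\OO_1=\{h\in\OO:K_h\not\subseteq K^\circ\}$ is non-empty and open in the Euclidean topology. For $h\in\OO_1$, Lemma~\ref{lem:dich} gives $\bar f^2\in\bar V^2$ for all $f$ in the dense subset $K_h\setminus K^\circ$ of $K_h$. By continuity and polarization,
\begin{equation}\label{eq:sq}
\bar K_h^{\,2}=\bar V^2\qquad(h\in\OO_1).
\end{equation}

\paragraph{Step 3: circuits with nine edges are tame.}
Suppose that $Z$ is such a circuit and is not tame. It has rank $8$, so $\dim\bar V|_Z=4$, the vertices of $Z$ span $U$, and $\dim C_Z(h)=2$. Lemma~\ref{lem:count} gives $\dim R(Z)\le1$.

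Let $h\in\OO_1$. By \eqref{eq:sq}, $\bar K_h|_Z$ is totally isotropic in $\RR^9$, so it equals $\bar V|_Z$. By Lemma~\ref{lem:const}, every element of $K_h$ is linear on $Z$. Hence some $f\in K_h\setminus V$ vanishes on $Z$, and $hf=[Q]$ with $0\neq Q\in R(Z)$.

Up to scale, this $Q$ is the same for all $h\in\OO_1$. So $Q$ vanishes on the edge vectors of $\p^h$ for an open set of $h$. On an edge $ij$ with $\hp_i,\hp_j$ independent, $Q$ therefore vanishes on their whole span, and $f_i=f_j=0$. On any other edge $\bar f_{ij}=0$ by Lemma~\ref{lem:count}. Thus $\bar f=0$, and Lemma~\ref{lem:taut}(iii) gives the contradiction $f\in V$.

\paragraph{Step 4: the support of the stress.}
From now on fix $h\in\OO_1$, with its $\omega$ and $S$, and put $k=|S|$. Since $C(h)\ne0$, the matroid has rank at most $9$. By Step~3 and Lemma~\ref{lem:tame}, every circuit in $S$ has exactly ten edges. So $k\ge10$, any nine edges of $S$ form a basis of the matroid, and $\dim C(h)=1$. Consequently $K_h=V\oplus\RR f$ for some $f$, and
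\begin{equation}\label{eq:nine}
\text{an element of $\bar V^2$ that vanishes on nine edges of $S$ is zero.}
\end{equation}
Squaring and using \eqref{eq:sq} shows that the same is true of elements of $\bar K_h$. Now $\dim\bar V=4$, and $\bar f\notin\bar V$ by Lemma~\ref{lem:taut}(iii). Hence $T=\bar K_h|_S$ has dimension $5$, while $T^2=\bar V^2|_S$ has dimension $9$.

Call $\ell\in V$ \emph{general} if it vanishes on no non-zero edge vector. We claim that
\begin{equation}\label{eq:ext}
u\in W,\quad \bar u|_S\in T,\quad \bar\ell\bar u\in\bar V^2\text{ for some general }\ell\quad\Longrightarrow\quad u\in K_h .
\end{equation}
Indeed, after subtracting an element of $K_h$ we have $\bar u|_S=0$. Then $\bar\ell\bar u=0$ by \eqref{eq:nine}, so $\bar u$ vanishes wherever $\e\ne0$. An edge with $\e=0$ is a tame circuit, so $\bar u$ vanishes there too. Now apply Lemma~\ref{lem:taut}(iii).

By \eqref{eq:KW}, the space $\bar K|_S\supseteq T$ is totally isotropic for the non-degenerate form $\sum\omega_ey_ez_e$ on $\RR^S$. Its orthogonal complement contains $\bar W|_S$, and hence contains a non-isotropic vector. So $k\ge2\dim\bar K|_S+1$. In particular,
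\begin{equation}\label{eq:k}
k\ge11,\qquad\text{and}\qquad \bar K|_S=T\ \text{ if } k\le12 .
\end{equation}

\paragraph{Step 5: a rational normal curve.}
The edges of $S$ give $k$ points of $\PP(T^*)=\PP^4$ that impose nine conditions on quadrics. We check that any five of them are independent.

Suppose that a non-zero $v\in T$ vanishes on a five-element set $I\subset S$. Let $I'\subset S$ be any five-element set disjoint from $I$, and let $\eta$ be the relation of the circuit $I\cup I'$. Then $v|_{I'}\neq0$, and $\sum_{e\in I'}\eta_ev_ew_e=0$ for all $w\in T$. So $I'$ is dependent as well. Since $k\ge11$, two five-element sets that differ in one element are both disjoint from a third. Dependence thus spreads to all five-element sets, which contradicts $\dim T=5$.

By Castelnuovo's lemma there are pairwise non-proportional $t_e\in\CC^2$, for $e\in S$, such that $T\otimes\CC$ consists of the values of binary quartics at the $t_e$. Then $T^2\otimes\CC$ consists of the values of binary octics, and an octic is determined by these values.

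Choose a basis $h,x_1,\dots,x_4$ of $V$, and let $x(t)$ be the column of quartics that represent the $\bar x_\alpha|_S$. These quartics are linearly independent. They have no common zero, since their products span the octics. By Grothendieck's splitting theorem, their syzygy bundle on $\PP^1$ is a sum of three line bundles. The degrees are negative and add up to $-4$, so they are $-1,-1,-2$. Hence there is a $3\times4$ matrix $\Sigma(t)$, with homogeneous rows of degree at most $2$, whose kernel is exactly $\CC x(t)$ for every $t\neq0$. This has two consequences for vectors in $\RR^S$.
\begin{enumerate}[(A)]
\item If $\bar x_\alpha y\in T^2$ for all $\alpha$, then $y\in T$.
\item If $k\ge13$ and $\bar x_\alpha y_\beta+\bar x_\beta y_\alpha\in T^2$ for all $\alpha,\beta$, then every $y_\alpha\in T$.
\end{enumerate}
For (A), represent the products by a column $\Gamma(t)$ of octics. The entries of $\Sigma\Gamma$ have degree at most $10$ and vanish at $k\ge11$ points, so they are zero. Thus $\Gamma=\gamma x$, where $\gamma$ is regular on $\CC^2\setminus0$ and homogeneous of degree $4$. So $\gamma$ is a quartic, and $y_e=\gamma(t_e)$.

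For (B), represent the given vectors by a symmetric matrix $\Gamma(t)$ of octics. The entries of $\Sigma\Gamma\Sigma^t$ have degree at most $12$ and vanish at $k\ge13$ points, so they are zero. Thus $\Gamma=x\gamma^t+\gamma x^t$ for a unique column $\gamma(t)$. It is regular and homogeneous of degree $4$, so its entries are quartics. By uniqueness, they represent the $y_\alpha$.

\paragraph{Step 6: a loose subspace.}
Extend $f$ to $f(h')$, with derivatives $g_\ell$ as in \eqref{eq:diff}. We claim that $\bar g_\ell|_S\in T$ for all $\ell$. If $k\le12$, this is \eqref{eq:k}. If $k\ge13$, polarize the last relation of \eqref{eq:diff} and apply (B) to handle $\ell=x_1,\dots,x_4$; the first relation of \eqref{eq:diff} gives $g_h\in K_h$. Now \eqref{eq:ext} shows that $g_\ell\in K_h$ for general $\ell$, and so by linearity for all $\ell$.

By \eqref{eq:sq} and \eqref{eq:ker}, for $h'$ near $h$ we can solve
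\[
f(h')^2-h'a(h')\in V^2 .
\]
The map $(M,a)\mapsto M+h'a$ on $V^2\oplus\RR^n$ has kernel isomorphic to $K_{h'}$, and thus has constant rank. So $a(h')$ may be chosen analytic. Write $a=a(h)$. Differentiating in the direction $\ell$ and taking bars gives $2\bar f\bar g_\ell-\bar\ell\bar a\in\bar V^2$. Since $f,g_\ell\in K_h$, equation \eqref{eq:sq} yields $\bar\ell\bar a\in\bar V^2$ for every $\ell$.

Hence $\bar a|_S\in T$ by (A). Also $a\in W$ by \eqref{eq:closed}, so $a\in K_h$ by \eqref{eq:ext}. This means that $ha\in V^2$, and therefore $f^2\in V^2$. Thus $K_h=V\oplus\RR f$ is loose, a contradiction. \qed

\section{Which conics persist in three dimensions?}

In $\EE^3$, the circuit lemmas give an answer with no rigidity hypothesis at all. By the \emph{lines} of a framework we mean the distinct lines spanned by its edges of non-zero length.

\begin{theorem}
Every projective image of a framework in $\EE^3$ has an affine flex if and only if it is ruled, or it has at most five lines, or all but at most two of its lines are coplanar.
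\end{theorem}
\begin{proof}
The three conditions are projectively invariant, and each of them puts the edge directions on a conic.

Conversely, suppose that $R=0$ and that $C(h)\ne0$ for all admissible $h$. Choose $h\in\OO$ so that distinct lines have distinct directions, and take $f\in K_h\setminus V$. The matroid has rank at most $5$.

Suppose that it had a circuit $Z$ with six edges. As $Z$ is tame, we may assume $f|_Z=0$. For each $\ell\in V$, the element $\bar\ell\bar f$ of $\bar V^2$ vanishes on a basis of the matroid, so it is zero. With Lemma~\ref{lem:count} this gives $\bar f=0$. Since $G$ is connected, $f$ is a multiple of $h$, a contradiction.

Now suppose that there are at least six lines. Six points on a smooth conic form a circuit. So do three points on each of two lines, if the common point is avoided. Hence all but at most two of the directions are collinear. Any four of the collinear ones form a circuit $Z$ with $\dim\bar V|_Z=2$, and by Lemma~\ref{lem:const} the four corresponding lines are coplanar. As two distinct coplanar lines determine their plane, all the lines with these directions lie in one plane.
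\end{proof}

\section{Universal Rigidity}

By \cite{CGT}, a framework with a PSD stress matrix of rank $n-d-1$ is universally rigid exactly when it is not ruled. For almost every projective image, the stress can be replaced by dimensional rigidity.

\begin{corollary}\label{cor:ur}
Let $(G,\p)$ be any framework in $\EE^d$ with $\sigma\ge d-4$; for example, any framework with $d\le4$. Outside a proper algebraic subset of the projective transformations, an image of $(G,\p)$ is universally rigid if and only if it is dimensionally rigid and not ruled.
\end{corollary}
\begin{proof}
If no image is dimensionally rigid, then none is universally rigid. Otherwise, apply Theorem~\ref{thm:main}(b) to an image that is dimensionally rigid, and then use Theorem~\ref{thm:alf}.
\end{proof}

By Theorem~\ref{thm:sharp}, the bound on $\sigma$ is sharp here as well.

\begin{remark}
We do not claim that a general projective image of a dimensionally rigid framework is dimensionally rigid. Our proof moves only tautness through projective maps. The distinction matters: by \cite{CCGNT}, a step ladder collapsed onto a line flexes into the plane, although it has universally rigid projective images. We have not decided whether a non-ruled framework satisfying (b) always has a universally rigid projective image.
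\end{remark}

\begin{remark}
Case (c) contains Connelly's theorem on generic frameworks. Minimum degree $d$ makes every vertex of a generic framework spanning, so some projective image has no conic at infinity. Having no conic is a Zariski open condition defined over $\mathbb Q$, so it then holds for all generic configurations. In (c), one needs only $d$ suitable vertices, and only the hyperplane at infinity has to be general.
\end{remark}

\section{Examples}

We now prove Theorem~\ref{thm:sharp}. The main example is built on the fact that a quadric through seven vertices of a cube passes through the eighth.

\subsection{Three quadrilaterals on a cube}

Give $\tilde U=\RR^7$ the coordinates $w,x_1,x_2,x_3,t_1,t_2,t_3$, with indices modulo $3$. All points below have $w=1$. For $k=1,2,3$, consider the subspace where $x_k=-1$ and $t_j=0$ for $j\ne k$. In it, take the skew quadrilateral with consecutive corners
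\[
(x_{k+1},x_{k+2},t_k)=(2,0,1),\ (0,2,-1),\ (-2,0,1),\ (0,-2,-1).
\]
The midpoints of its sides are the four vertices with $x_k=-1$ of the cube $\{x\in\{\pm1\}^3,\ t=0\}$. Together, the three quadrilaterals use every vertex of the cube except the point $o$ with $x=(1,1,1)$.

Let $G$ have the twelve corners and seven midpoints as vertices, and on each side join all three vertices to each other. This graph is connected, and its points $\tilde\p_i$ span $\tilde U$. Projecting to $U=\tilde U/\RR o$ gives a vector framework with $d=5$. Its space $V$ has the basis $y_k=x_k-w$, $t_k$ $(k=1,2,3)$.

\begin{lemma}\label{lem:ex}
For this framework, $wV\subseteq V^2$ and $w\notin V$. Moreover, $(G,\p^h)$ is dimensionally rigid for every admissible $h$ and every Euclidean metric on $\{h=1\}$.
\end{lemma}
\begin{proof}
Put $\tau_k=t_{k-1}-t_{k+1}$. All twelve sides lie on the six quadrics
\[
(x_k+w)\,t_k=(2w+y_k)\,t_k,\qquad x_k^2-(w+\tau_k)^2=(y_k-\tau_k)(2w+y_k+\tau_k).
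\]
So $wt_k$ and $w(y_k-\tau_k)$ lie in $V^2$, which gives $wV\subseteq V^2$. Since the $\tilde\p_i$ span $\tilde U$, we have $w\notin V$.

Call a function on the vertices \emph{straight} if its value at each midpoint is the average of its values at the two adjacent corners. On each quadrilateral, the four midpoint values of a straight function satisfy the parallelogram relation. The function is therefore determined by its values at $x=(-1,-1,-1)$, at the three neighboring vertices of the cube, and at one corner of each quadrilateral. That makes seven values, so the straight functions are exactly the linear forms on $\tilde U$.

Let $(G,\q)$ be equivalent to $(G,\p^h)$. The three vertices on a side satisfy the same affine relation in $\q$ as in $\p^h$. So each coordinate of $h_i\q_i$ is straight, and $h_i\q_i=A\tilde\p_i$ for a linear map $A$. In Cartesian coordinates we also have $h_i\p^h_i=A_0\tilde\p_i$, where $A_0o=0$.

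Consider $F(z)=|Az|^2-|A_0z|^2$. Equality of the edge lengths says that $F$ is divisible by $h$ on the linear span of each side. Hence $F(\tilde\p_i)/h_i$ is straight, and agrees with a linear form $a$ on $\tilde U$. The quadratic form $F-ha$ vanishes at seven vertices of the cube. Every polynomial $\psi$ of degree at most two satisfies $\sum x_1x_2x_3\,\psi(x)=0$, summed over $\{\pm1\}^3$, so $F-ha$ vanishes at $o$ too. Since $h(o)=0$ and $A_0o=0$, we get $Ao=0$. Thus $A$ factors through $U$, and $\q$ is an affine image of $\p^h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $d\ge5$, and start with the framework of Lemma~\ref{lem:ex}. Choose six vertices whose vectors form a basis of $U$. Subtract an element of $V$ from $w$ to get a function $f\notin V$ that vanishes on all six. We still have $fV\subseteq V^2$.

Enlarge $U$ by $d-5$ new basis vectors, and add each of them as a vertex. Join the new vertices to each other and to the six chosen ones. They are then independent and spanning. Extend $f$ and the old linear forms by zero, so that the old relations continue to hold. Each new coordinate is the indicator function of a new vertex, and its product with $f$ is zero, because $f$ vanishes on that vertex's inclusive neighborhood. So $fV\subseteq V^2$ and $f\notin V$ in the enlarged framework. By Lemma~\ref{lem:count},
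\[
\dim C(h)>\dim R\qquad\text{for every admissible } h .
\]
Every projective image is dimensionally rigid. Indeed, in an equivalent framework the old vertices span at most five dimensions, and there are only $d-5$ others.

If $R\ne0$, there are a form $Q\in R$ and a non-edge $ij$ with $Q(\hp_i,\hp_j)\ne0$. Adding this edge lowers $\dim R$ by one and each $\dim C(h)$ by at most one. It also preserves dimensional rigidity and spanning vertices. After finitely many such steps, $R=0$ while every $C(h)\ne0$. The resulting framework has $\sigma\ge d-5$, and equality holds by Theorem~\ref{thm:main}(b).

For the second statement, let $d\ge3$. Take a complete graph on $d-1$ vertices, attach two pendant edges to each vertex, and choose a generic configuration in $\EE^d$. The $d-1$ central vertices are independent and spanning, and the others are not spanning. There are only $\binom{d+1}2-1$ edges, so every projective image has a conic at infinity. A form in $R$ has the central vertices in its kernel. It therefore descends to a binary quadratic form, which vanishes at $2(d-1)\ge4$ distinct points of $\PP^1$. Hence $R=0$. \qed

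\begin{thebibliography}{99}
\small
\bibitem{Alf07} A.~Y. Alfakih. On dimensional rigidity of bar-and-joint frameworks. \emph{Discrete Appl. Math.} 155 (2007), 1244--1253.

\bibitem{Alf14} A.~Y. Alfakih. Local, dimensional and universal rigidities: a unified Gram matrix approach. In \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70, Springer, 2014, 41--60.

\bibitem{AN} A.~Y. Alfakih and V.-H. Nguyen. On affine motions and universal rigidity of tensegrity frameworks. \emph{Linear Algebra Appl.} 439 (2013), 3134--3147.

\bibitem{BW} J.~M. Borwein and H. Wolkowicz. Facial reduction for a cone-convex programming problem. \emph{J. Austral. Math. Soc. Ser. A} 30 (1981), 369--380.

\bibitem{CCGNT} B. Chen, R. Connelly, S.~J. Gortler, A. Nixon and L. Theran. Universal rigidity of ladders on the line. arXiv:2207.08763, 2022.

\bibitem{CFF} L. Chiantini, {\L}. Farnik, G. Favacchio, B. Harbourne, J. Migliore, T. Szemberg and J. Szpond. Intersection of curves in projective 4 space. arXiv:2511.15801, 2025.

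\bibitem{Con} R. Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{CG} R. Connelly and S.~J. Gortler. Iterative universal rigidity. \emph{Discrete Comput. Geom.} 53 (2015), 847--877.

\bibitem{CGT} R. Connelly, S.~J. Gortler and L. Theran. Affine rigidity and conics at infinity. \emph{Int. Math. Res. Not.}, doi:10.1093/imrn/rnx014; arXiv:1605.07911.

\bibitem{DiN} R. Di Nardo. Laudal type theorems for algebraic curves. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 65 (2007), no.~3.

\bibitem{GGLT} S.~J. Gortler, C. Gotsman, L. Liu and D.~P. Thurston. On affine rigidity. \emph{J. Comput. Geom.} 4 (2013), 160--181.

\bibitem{GH} P. Griffiths and J. Harris. \emph{Principles of Algebraic Geometry}. Wiley, 1978.

\bibitem{HU} C. Huneke and B. Ulrich. General hyperplane sections of algebraic varieties. \emph{J. Algebraic Geom.} 2 (1993), 487--505.

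\bibitem{Lau} O.~A. Laudal. A generalized trisecant lemma. In \emph{Algebraic Geometry (Troms{\o}, 1977)}, Lecture Notes in Math. 687, Springer, 1978, 112--149.

\bibitem{MNPT} J. Migliore, U. Nagel, C. Peterson and E.~T. Turatti. Weak and strong Lefschetz properties for Hartshorne--Rao modules of curves in $\PP^3$. arXiv:2605.19434, 2026.

\bibitem{Str} R. Strano. On the hyperplane sections of curves. \emph{Rend. Sem. Mat. Fis. Milano} 57 (1987), 125--134.
\end{thebibliography}

\end{document}
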